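\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On Borel-Schur algebras of finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the classification, due to Erdmann, Santana and Yudin, of the Borel-Schur algebras of finite representation type. It is valid over every infinite field, and the only result from representation theory that it uses is Gabriel's Theorem for Dynkin quivers.
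\end{abstract}

\section{Introduction}

Let $\K$ be an infinite field and let $B^+$ be the group of invertible upper triangular $n\times n$ matrices over $\K$. The polynomial representations of $B^+$ of degree $r$ are the modules over the Borel-Schur algebra $S(B^+,n,r)$, introduced by Green in~\cite{green}. Erdmann, Santana and Yudin determined in~\cite{esy} when this algebra has finite representation type, that is, finitely many indecomposable modules up to isomorphism. For $n\ge3$ this happens only when $r=1$. For $n=2$ it always happens in characteristic zero. In characteristic $p$ the condition is $r\le p$ if $p\ge5$, and $r\le p+1$ if $p=2$ or $3$. The purpose of this paper is to give a simpler proof of this classification, which is our Theorem~\ref{reptype}.

The proof in~\cite{esy} uses several methods. Finite type is obtained from Gabriel's Theorem, from the classification of modules over special biserial algebras, and, for $p=3$ and $r=4$, from a computation of the Auslander-Reiten quiver together with a theorem of Auslander. Infinite type for $n=2$ is obtained from three covering quivers and from Ringel's list of representation-infinite algebras with one relation. The later papers on tame and wild type~\cite{esy2} and on $\tau$-tilting finiteness~\cite{wang} quote the classification, and we know of no other proof of it.

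Of these methods we keep only Gabriel's Theorem. Our main observation is that, for every prime $p$, a change of basis splits any $S(B^+,2,p+1)$-module into two summands. The first comes from a quiver of type $A$, and the second from a star with arms of lengths $1$, $p-1$, $p-1$. This star is $D_4$ for $p=2$ and $E_6$ for $p=3$, and it is not Dynkin for larger $p$. Without its short arm it is of type $A$. So one argument covers $r=p$ and both exceptional algebras, and it explains why the primes $2$ and $3$ are exceptional. For infinite type we write down modules depending on a scalar, and read the scalar off from the module. We never need to check that a module is indecomposable.

The paper is organized as follows. In Section~\ref{notation} we describe the modules for $n=2$ as graded vector spaces with commuting operators. Section~\ref{small} contains the splitting just mentioned, and Section~\ref{families} the families of modules. The classification is proved in Section~\ref{finitetype}.

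\section{Notation and basic results}\label{notation}

All modules are finite dimensional left modules, and $n$, $r$ are positive integers. We use the following part of Gabriel's Theorem, which holds over any field.

\begin{theorem}[\cite{gabriel,bgp}]\label{gabriel}
A quiver whose underlying graph is a Dynkin diagram of type $A$, $D$ or $E$ has only finitely many isomorphism classes of indecomposable representations.
\end{theorem}

The algebra $S=S(B^+,n,r)$ is the span of the operators $g^{\otimes r}$, $g\in B^+$, on $(\K^n)^{\otimes r}$. We recall its standard basis~\cite{green}. For $i\in\{1,\dots,n\}^r$ write $e_i=e_{i_1}\otimes\dots\otimes e_{i_r}$. Given multi-indices $i$ and $j$, let $a(i,j)$ be the matrix whose $(u,v)$ entry counts the places $\rho$ with $(i_\rho,j_\rho)=(u,v)$. For an upper triangular matrix $a$ of non-negative integers with sum $r$, define $\xi_a$ by $\xi_ae_j=\sum_{a(i,j)=a}e_i$. These operators are linearly independent, and
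\[
g^{\otimes r}=\sum_a\Big(\prod_{u\le v}g_{uv}^{a_{uv}}\Big)\xi_a\qquad(g\in B^+).
\]
Since $\K$ is infinite, the monomials here are linearly independent functions on $B^+$. Hence the $\xi_a$ form a basis of $S$.

For a composition $\lambda$ of $r$ with $n$ parts, write $\xi_\lambda$ for the basis element of the diagonal matrix with entries $\lambda$. It is the projection onto the $\lambda$-weight space, and
\begin{equation}\label{basis}
\xi_\mu S\xi_\lambda\ \text{ has basis }\ \{\,\xi_a\mid a\text{ has row sums }\mu\text{ and column sums }\lambda\,\}.
\end{equation}
A non-negative triangular matrix with the same row and column sums is diagonal, so $\xi_\lambda S\xi_\lambda=\K\xi_\lambda$.

The next lemma restates the known presentation of $S(B^+,2,r)$ by quiver and relations (see \cite[Section~3]{esy2} and \cite[Section~2]{wang}). We include a proof.

\begin{lemma}\label{graded}
An $S(B^+,2,r)$-module is the same as a graded module $V=V_0\oplus\dots\oplus V_r$ over the algebra
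\[
\Gamma=\begin{cases}
\K[x],\quad \deg x=1,&\text{if }\ch\K=0,\\
\K[x_0,x_1,\dots]/(x_0^p,x_1^p,\dots),\quad\deg x_s=p^s,&\text{if }\ch\K=p.
\end{cases}
\]
Homomorphisms are the $\Gamma$-linear maps of degree zero.
\end{lemma}

\begin{proof}
Label a basis tensor by the set $I$ of places where $e_1$ occurs. For $0\le i\le j\le r$, let $\eta_{ji}$ be the element $\xi_a$ with $(a_{11},a_{12},a_{22})=(i,j-i,r-j)$. It sends a set of size $i$ to the sum of the sets of size $j$ containing it, and kills all other sets. Counting intermediate sets gives $\eta_{kj}\eta_{ji}=\binom{k-i}{j-i}\eta_{ki}$. Put $V_i=\eta_{ii}V$ and let $d_m$ act on $V_i$ as $\eta_{i+m,i}$, or as zero if $i+m>r$. This identifies $S$-modules with graded modules, in degrees $0,\dots,r$, over the commutative algebra with basis $d_0=1,d_1,d_2,\dots$ and product $d_ld_m=\binom{l+m}{l}d_{l+m}$.

In characteristic zero $d_m=d_1^m/m!$, so this algebra is $\K[x]$. In characteristic $p$, put $x_s=d_{p^s}$ and let $m=\sum m_sp^s$ be the $p$-adic expansion of $m$. Lucas' Theorem gives $x_sd_m=(m_s+1)d_{m+p^s}$. Therefore $x_s^p=0$, and $\prod x_s^{m_s}=(\prod m_s!)\,d_m$ is a non-zero multiple of $d_m$. So the algebra is $\Gamma$.
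\end{proof}

In characteristic $p$ we write $x$, $y$, $z$ for $x_0$, $x_1$, $x_2$. A module for $S(B^+,2,r)$ is also a module for $S(B^+,2,r')$ whenever $r'\ge r$, by taking the new components to be zero.

A \emph{chain} is a finite dimensional graded $\K[x]$-module, with $\deg x=1$. By the graded Jordan normal form, that is, the decomposition of representations of a linearly oriented quiver of type $A$, every chain is a direct sum of \emph{blocks} with basis $v,xv,\dots,x^kv$, where $v$ is homogeneous and $x^{k+1}v=0$.

\begin{lemma}\label{complement}
Let $X$ be a chain in degrees $a,\dots,b$ and let $Y$ be a subchain. Then $X=Y\oplus Z$ for some subchain $Z$ in each of the following cases:
\begin{enumerate}[(i)]
\item $xY_i=Y_{i+1}$ for $a\le i<b$;
\item $x^{-1}(Y_{i+1})=Y_i$ for $a\le i<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We need complements $Z_i$ of $Y_i$ in $X_i$ with $xZ_i\subseteq Z_{i+1}$. In case (i), start with any $Z_b$. Given $Z_{i+1}$, we have $X_i=Y_i+x^{-1}(Z_{i+1})$, so $Z_i$ can be chosen inside $x^{-1}(Z_{i+1})$. In case (ii), start with any $Z_a$. Given $Z_i$, we have $xZ_i\cap Y_{i+1}=0$, so $Z_{i+1}$ can be chosen to contain $xZ_i$.
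\end{proof}

\section{The case $n=2$, $r\le p+1$}\label{small}

In this section $\ch\K=p$, and a module means an $S(B^+,2,p+1)$-module. As $p+1<2p\le p^2$, Lemma~\ref{graded} says that this is a chain $V$ in degrees $0,\dots,p+1$ with $x^p=0$, together with maps $y\colon V_0\to V_p$ and $y\colon V_1\to V_{p+1}$ such that $xy=yx$ on $V_0$. The letters $L$, $M$, $R$, with or without primes, denote chains of the following shapes:
\begin{itemize}
\item $L$ lies in degrees $0,\dots,p-1$;
\item $M$ lies in degrees $1,\dots,p$, and $x\colon M_i\to M_{i+1}$ is bijective for $1\le i<p$;
\item $R$ lies in degrees $2,\dots,p+1$.
\end{itemize}
Note that $x^p=0$ on each of them.

\begin{definition}
A module is of the \emph{first kind} if its chain can be written as $L\oplus M\oplus R$ with $yL_0\subseteq M_p$ and $yL_1=0$. It is of the \emph{second kind} if its chain can be written as $L\oplus R$ and $y$ is injective on $L_0$.
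\end{definition}

\begin{proposition}\label{split}
Every module is the direct sum of a module of the first kind and a module of the second kind.
\end{proposition}

\begin{proof}
Decompose the chain $V$ into blocks. Each has length at most $p$. Let $R$ be the sum of the blocks starting in degree at least $2$, let $M$ be the sum of those occupying the degrees $1,\dots,p$, and let $L$ be the sum of the others. These chains have the shapes described above, and
\[
V_0=L_0,\qquad V_1=L_1\oplus M_1,\qquad V_p=M_p\oplus R_p,\qquad V_{p+1}=R_{p+1}.
\]
So $y=\alpha+\beta+\gamma$ has just three components,
\[
\alpha\colon L_0\to M_p,\qquad\beta\colon M_1\to R_{p+1},\qquad\gamma\colon L\to R.
\]
Here and below, maps are extended by zero on the other summands. Since $L$, $M$ and $R$ are stable under $x$, the component $\gamma$ commutes with $x$.

We first split $\gamma$. Let $L'$ be the subchain of $L$ generated by $L_0\cap\Ker\gamma$, and define a subchain $R''$ of $R$ by
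\[
R''_i=\{\,v\in R_i\mid x^{p+1-i}v\in\gamma L_1\,\}.
\]
Parts (i) and (ii) of Lemma~\ref{complement} give decompositions of chains $L=L'\oplus L''$ and $R=R'\oplus R''$. As $\gamma$ commutes with $x$, we have $\gamma L'=0$ and $\gamma L\subseteq R''$. Moreover $\gamma$ is injective on $L''_0$, and $R_{p+1}=R'_{p+1}\oplus\gamma L_1$. By these last two properties, there are linear maps $\phi\colon R_p\to M_p$ and $\psi\colon M_1\to L_1$ such that
\begin{equation}\label{clear}
(\alpha-\phi\gamma)L''_0=0,\qquad(\beta-\gamma\psi)M_1\subseteq R'_{p+1}.
\end{equation}

Both extend to homomorphisms of chains, $\phi\colon R\to M$ and $\psi\colon M\to L$. Indeed, for $v\in R_i$ with $i\le p$, take for $\phi(v)$ the unique element of $M_i$ with $x^{p-i}\phi(v)=\phi(x^{p-i}v)$, and put $\phi R_{p+1}=0$. For $m\in M_1$, put $\psi(x^im)=x^i\psi(m)$, which is well defined because $x^p=0$.

The map $g=1+\phi-\psi$ is unitriangular on $L\oplus M\oplus R$, so it is an automorphism of the chain $V$. It is the identity on $V_0$ and $V_{p+1}$, it is $1-\psi$ on $V_1$, and it is $1+\phi$ on $V_p$. Hence
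\[
g^{-1}yg=
\begin{cases}
(1-\phi)(\alpha+\gamma)=(\alpha-\phi\gamma)+\gamma&\text{on }V_0,\\
(\beta+\gamma)(1-\psi)=(\beta-\gamma\psi)+\gamma&\text{on }V_1.
\end{cases}
\]
Replacing $y$ by $g^{-1}yg$ gives an isomorphic module with the same $x$ and $\gamma$. So by~\eqref{clear} we may assume that $\alpha L''_0=0$ and $\beta M_1\subseteq R'_{p+1}$. Then
\[
V=(L'\oplus M\oplus R')\oplus(L''\oplus R'')
\]
is a direct sum of submodules, of the first and second kind respectively.
\end{proof}

Next we obtain both kinds of module from quivers without relations. Consider first a representation
\begin{equation}\label{line}
L_{p-1}\leftarrow\cdots\leftarrow L_0\xrightarrow{\ \alpha\ }U\xrightarrow{\ \beta\ }R_{p+1}\leftarrow\cdots\leftarrow R_2
\end{equation}
of the indicated quiver of type $A_{2p+1}$. The unlabelled arrows define chains $L$ and $R$. Let $M_i=U$ for $1\le i\le p$, with $x$ the identity between consecutive terms. On $L\oplus M\oplus R$ let $y$ be $\alpha\colon L_0\to M_p$ on $L_0$, zero on $L_1$, and $\beta$ on $M_1$. Both $xy$ and $yx$ vanish on $L_0$, so this is a module. We get an additive functor $\Phi$, and it is immediate from the definition that every module of the first kind is isomorphic to one of its values.

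Now consider a representation of the star
\begin{equation}\label{star}
\vcenter{\xymatrix@C=1.8em@R=1.6em{
L_{p-1}&\cdots\ar[l]&L_1\ar[l]\ar[r]^-{u}&W\ar[d]^-{w}&R_p\ar[l]_-{v}&\cdots\ar[l]&R_2\ar[l]\\
&&&R_{p+1}
}}
\end{equation}
Put $L_0=\{(a,b)\in L_1\oplus R_p\mid ua=vb\}$. Let $x$ act by the unlabelled arrows, and define
\[
x(a,b)=a,\quad y(a,b)=b\ \text{ on }L_0,\qquad y=wu\ \text{ on }L_1,\qquad x=wv\ \text{ on }R_p.
\]
Then $xy=yx$ on $L_0$, so $L\oplus R$ is a module. This defines an additive functor $\Psi$. The passage between a square and a star is the reflection of~\cite{bgp} at the source of the square; see also~\cite{apr}.

\begin{lemma}\label{second}
Every module $V$ of the second kind is isomorphic to $\Psi(X)$ for a representation $X$ of~\eqref{star} in which $R_{p+1}=V_{p+1}$.
\end{lemma}

\begin{proof}
Write $V=L\oplus R$ and put $W=(L_1\oplus R_p)/\{(xc,-yc)\mid c\in L_0\}$. Let $u$ and $v$ be induced by the two inclusions, and let $w$ be induced by $(a,b)\mapsto ya+xb$. This is well defined because $xy=yx$, and we have $wu=y$ and $wv=x$. Now $ua=vb$ holds exactly when $(a,b)=(xc,yc)$ for some $c\in L_0$, and $c$ is unique because $y$ is injective on $L_0$. So $\Psi$ recovers $L_0$ and its two maps.
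\end{proof}

\begin{proposition}\label{finite}
The algebra $S(B^+,2,p)$ has finite type for every $p$. The algebra $S(B^+,2,p+1)$ has finite type for $p=2$ and $p=3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{split}, an indecomposable module $V$ is of the first or second kind. So it is isomorphic to $\Phi(X)$ or $\Psi(X)$ for some $X$. Since the functors are additive, we may replace $X$ by one of its indecomposable summands. The quiver~\eqref{line} is of type $A$. The quiver~\eqref{star} is of type $D_4$ if $p=2$ and of type $E_6$ if $p=3$. If $V$ is an $S(B^+,2,p)$-module then $V_{p+1}=0$, so we may delete the vertex of $R_{p+1}$ from~\eqref{star}, which leaves a quiver of type $A_{2p-1}$. In every case Theorem~\ref{gabriel} leaves finitely many choices for $X$.
\end{proof}

\section{Some families of modules in the case $n=2$}\label{families}

An algebra of finite type has only finitely many isomorphism classes of modules of each dimension. So to prove infinite type it is enough to find pairwise non-isomorphic modules $V(t)$, $t\in\K$, of the same dimension. We describe such modules using Lemma~\ref{graded}; generators of $\Gamma$ which are not mentioned act as zero.

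For $p\ge5$ we use the commutative square with two arms which appears in~\cite{esy}. The parameter is the classical cross-ratio of four lines in a plane.

\begin{lemma}\label{five}
If $\ch\K=p\ge5$ and $r\ge p+1$, then $S(B^+,2,r)$ has infinite type.
\end{lemma}

\begin{proof}
In $E=\K^2$ take the lines
\[
U_1=\langle e_1\rangle,\quad U_2=\langle e_2\rangle,\quad U_3=\langle e_1+e_2\rangle,\quad U_4=\langle e_1+te_2\rangle.
\]
Let $V=V(t)$ be the direct sum of the chains
\begin{align*}
&E\longrightarrow E\oplus U_2\longrightarrow E\longrightarrow E/U_1&&\text{in degrees }0,1,2,3,\\
&U_3\longrightarrow E\longrightarrow E\oplus E/U_4\longrightarrow E&&\text{in degrees }p-2,\,p-1,\,p,\,p+1.
\end{align*}
The maps into and out of the direct sums are the inclusion of, and projection onto, the first summand. The other two maps are the natural ones. (For $p=5$ both chains contribute to $V_3$.) Define
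\[
y(e)=(e,e+U_4)\ \text{ on }V_0,\qquad y(e,u)=e+u\ \text{ on }V_1.
\]
Then $x^4=0$ and $y^2=0$, and both $xy$ and $yx$ are the identity map from $V_0=E$ to $V_{p+1}=E$. So $V$ is a module. The four lines can be recovered inside $V_0$ or $V_{p+1}$:
\[
U_1=V_0\cap\Ker x^3,\quad U_2=y(V_1\cap\Ker x),\quad U_3=x^3V_{p-2},\quad U_4=V_0\cap y^{-1}(xV_{p-1}).
\]
An isomorphism $V(t)\to V(t')$ commutes with $xy$, so it induces the same automorphism of $E$ in degrees $0$ and $p+1$. This automorphism preserves $U_1$, $U_2$ and $U_3$, and hence is a scalar. It also takes $\langle e_1+te_2\rangle$ to $\langle e_1+t'e_2\rangle$, so $t=t'$.
\end{proof}

For $p=3$ we use three flags in place of four lines.

\begin{lemma}\label{three}
If $\ch\K=3$ and $r\ge5$, then $S(B^+,2,r)$ has infinite type.
\end{lemma}

\begin{proof}
In $E=\K^3$ take the flags
\begin{gather*}
F_1=\langle e_1\rangle\subset F_2=\langle e_1,e_2+e_3\rangle,\qquad
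G_1=\langle e_2\rangle\subset G_2=\langle e_2,e_1+e_3\rangle,\\
H_1=\langle e_3\rangle\subset H_2=\langle e_3,e_1+te_2\rangle.
\end{gather*}
Let $V=V(t)$ be the direct sum of the three chains
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccc}
\text{degree}&0&&1&&2&&3&&4&&5\\ \hline
X&F_2&\to&F_2&\to&F_2/F_1\\
Y&&&G_1&\to&E&\to&E&\to&E/G_2\\
Z&&&&&&&H_2/H_1&\to&E/H_1&\to&E/H_1
\end{array}
\]
Let $y$ consist of the four maps $X_0\to Y_3$, $X_1\to Y_4$, $Y_1\to Z_4$ and $Y_2\to Z_5$, and be zero elsewhere. All these maps, and those in the table, are induced by the identity of $E$. We have $x^3=0$ because $G_1\subset G_2$, and $y^2=0$ by degree. The maps $xy$ and $yx$ are both the natural map $F_2\to E/G_2$ on $X_0$, both the natural map $G_1\to E/H_1$ on $Y_1$, and both zero elsewhere. So $V$ is a module.

The subspace $xV_2$ of $V_3$ is $Y_3=E$, and inside it we have
\begin{align*}
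F_1&=y(V_0\cap\Ker x^2),&G_1&=x^2V_1,&H_1&=x(V_2\cap\Ker y),\\
F_2&=yV_0,&G_2&=xV_2\cap\Ker x,&H_2&=x\big(V_2\cap y^{-1}(x^2V_3)\big).
\end{align*}
So an isomorphism $V(t)\to V(t')$ induces an automorphism of $E$ which takes the flags for $t$ to the flags for $t'$. It is diagonal, since it preserves $F_1$, $G_1$ and $H_1$. It is then a scalar, since it preserves $F_2$ and $G_2$. Comparing the planes $H_2$ gives $t=t'$.
\end{proof}

\begin{lemma}\label{two}
If $\ch\K=2$ and $r\ge4$, then $S(B^+,2,r)$ has infinite type.
\end{lemma}

\begin{proof}
Let $V(t)$ have basis $v_0,v_1,v_2,w_2,w_3,w_4$, where the subscript is the degree, and put
\[
yv_0=w_2=xv_1,\qquad yv_1=w_3=xv_2,\qquad yv_2=w_4,\qquad zv_0=tw_4.
\]
All other products of a generator with a basis vector are zero. Any product of two generators acts as zero, so this is a module. Let $f\colon V(t)\to V(t')$ be an isomorphism, scaled so that $f(v_0)=v_0$. The displayed equations give in turn $f(w_2)=w_2$, $f(v_1)=v_1$, $f(w_3)=w_3$, $f(v_2)\in v_2+\K w_2$ and $f(w_4)=w_4$. The last of them then gives $t=t'$.
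\end{proof}

\section{Finite type classification}\label{finitetype}

We can now prove the theorem of~\cite{esy}.

\begin{theorem}\label{reptype}
Let $\K$ be an infinite field.
\begin{enumerate}
\item The algebra $S(B^+,2,r)$ is of finite representation type precisely in the following cases:
\begin{enumerate}[(i)]
\item $\ch\K=0$;
\item $\ch\K=p\ge5$ and $r\le p$;
\item $\ch\K=3$ and $r\le4$;
\item $\ch\K=2$ and $r\le3$.
\end{enumerate}
\item If $n\ge3$, then $S(B^+,n,r)$ is of finite representation type precisely when $r=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose $\ch\K=0$, or $\ch\K=p>r$. By Lemma~\ref{graded}, a module is just a chain in degrees $0,\dots,r$, that is, a representation of a quiver of type $A_{r+1}$. So the algebra has finite type. The remaining cases of the list are those of Proposition~\ref{finite}. Every case outside the list is covered by Lemma~\ref{five}, \ref{three} or~\ref{two}.

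(2) For $r=1$ we have the algebra of upper triangular matrices. This is the path algebra of a quiver of type $A_n$, so it has finite type.

Let $r\ge2$ and $S=S(B^+,n,r)$. We apply an argument going back to Jans~\cite{jans} to two of the four weights used in~\cite{esy}, namely
\[
\lambda=(r-2,1,1,0,\dots,0),\qquad\mu=(r-1,1,0,\dots,0).
\]
There are two upper triangular matrices of non-negative integers with column sums $\lambda$ and row sums $\mu$. Both have $a_{11}=r-2$; one has $a_{12}=a_{23}=1$, and the other has $a_{13}=a_{22}=1$. By~\eqref{basis}, the space $H=\xi_\mu S\xi_\lambda$ has dimension two.

For a line $\ell\subset H$, consider the module $S\xi_\lambda/S\ell$. Since $\xi_\lambda S\xi_\lambda$ and $\xi_\mu S\xi_\mu$ are one-dimensional, we have $hS\xi_\lambda=\K h$ for $h\in H$, and $\xi_\mu S\ell=\ell$. So $h$ annihilates $S\xi_\lambda/S\ell$ if and only if $h\in\ell$. Distinct lines therefore give non-isomorphic modules. There are infinitely many lines, and all these modules have dimension at most $\dim S$. Hence $S$ has infinite type.
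\end{proof}

\end{document}
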